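# Convergence of the Wick star product from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiser, Römer and Waldmann used a nonlinear recursion of seminorms to construct a Fréchet space of real-analytic functions on $\mathbb C^n$ on which the Wick star product converges and is continuous. We give a short, self-contained proof of their theorem, for the same space with the same topology. The recursion, the Taylor series and the Wick series are sums of the same form, and one elementary inequality bounds all three. We also derive the star exponentials, the Bargmann–Fock representation and the coherent states.

## 1. The theorem

Fix $n\ge1$, $p\in\mathbb C^n$ and $\hbar>0$. We use multi-index notation, with $\mathbb N=\{0,1,\dots\}$. An *array* is a family of numbers indexed by $K=(R,S)\in\mathbb N^n\times\mathbb N^n$, and the entry with index $K$ has *degree* $|K|$. The *jet* of $f\in C^\infty(\mathbb C^n)$ is the array
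$$f_K=f_{R,S}=\partial_z^R\partial_{\bar z}^Sf(p).$$

Beiser, Römer and Waldmann [1] attach to $f$ arrays $h_{m,\ell}$ with entries in $[0,\infty]$, for $m\in\mathbb N$ and $0\le\ell<2^m$:
$$h_{0,0}(R,S)=\sum_{N\in\mathbb N^n}\frac1{N!}\,(2\hbar)^{|R|+|S|+|N|}\,|f_{R,S+N}|^2,\tag{1}$$
$$h_{m+1,2\ell}(R,S)=\sum_{N\in\mathbb N^n}\frac1{N!}\Bigg(\sum_{I\le R}\ \sum_{J\le N+S}\binom RI\binom{N+S}J\,h_{m,\ell}(I,J)\Bigg)^2.\tag{2}$$
The array $h_{m+1,2\ell+1}$ is given by (2) with $h_{m,\ell}(J,I)$ in place of $h_{m,\ell}(I,J)$. Put
$$q_{m,\ell,K}(f)=h_{m,\ell}(K)^{1/2^{m+1}}.$$

These are seminorms, with the value $\infty$ allowed. Indeed, (1) gives a weighted $\ell^2$-norm. With $s=2^{m+1}$, (2) gives a weighted $\ell^{2s}$-norm of weighted $\ell^s$-norms of the preceding seminorms.

The space $\mathcal A_{p,\hbar}$ consists of the smooth functions for which all $q_{m,\ell,K}$ are finite, modulo those with zero jet. It carries the topology of these seminorms.

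For an array $a$ and $\varepsilon>0$, put
$$\|a\|_\varepsilon=\sup_K\frac{|a_K|}{(|K|!)^{\varepsilon}},\qquad \Lambda=\{a:\|a\|_\varepsilon<\infty\text{ for all }\varepsilon>0\}.$$
For a function $f$, we write $\|f\|_\varepsilon$ for the norm of its jet. The norms increase as $\varepsilon$ decreases, so any sequence $\varepsilon\to0$ defines the topology of $\Lambda$. A Cauchy sequence in $\Lambda$ converges in each of these weighted supremum norms, always to its entrywise limit. Hence $\Lambda$ is a Fréchet space.

**Theorem 1.**

**(a)** *The jet map is an isomorphism of topological vector spaces $\mathcal A_{p,\hbar}\to\Lambda$. In particular, $\mathcal A_{p,\hbar}$ is a Fréchet space.*

**(b)** *Each class has a unique real-analytic representative $f$, and $f(z)=F(z,\bar z)$ for a unique entire function $F$ on $\mathbb C^{2n}$. The resulting space $\mathcal A\subset C^\omega(\mathbb C^n)$ and its topology do not depend on $p$ or $\hbar$. Convergence in $\mathcal A$ implies locally uniform convergence.*

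**(c)** *The space $\mathcal A$ contains every real-analytic function whose jet grows at most exponentially, and in particular all polynomials in $z,\bar z$. The Taylor series of every $f\in\mathcal A$ converges absolutely to $f$ in $\mathcal A$.*

**(d)** *For every $\alpha\in\mathbb C$ and $f,g\in\mathcal A$, the Wick series*
$$f\star_\alpha g=\sum_{N\in\mathbb N^n}\frac{(2\alpha)^{|N|}}{N!}\,\partial_z^Nf\;\partial_{\bar z}^Ng$$
*converges absolutely in $\mathcal A$. It defines a jointly continuous associative product and is entire in $\alpha$. For real $\alpha$, complex conjugation makes $(\mathcal A,\star_\alpha)$ a Fréchet $*$-algebra. Partial derivatives, the pointwise product and the Poisson bracket are continuous.*

This contains Theorems 3.6, 3.9, 3.10, 4.5 and 5.5 of [1]. All numbering refers to the arXiv versions.

## 2. Earlier proofs and what is new

**The original proof** [1] works with the recursive seminorms throughout. It runs separate inductions for functions with exponentially bounded jets, for products with polynomials, for derivatives and for pointwise products. These involve repeated Cauchy–Schwarz estimates and case distinctions on $\ell$. Taylor convergence and completeness are proved by rewriting the seminorms as integrals and using dominated convergence, Fatou's lemma and Borel's lemma. Independence of $p$ is deduced from inner automorphisms.

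**The shortest later route** that I know has two separate parts.

1. *Identify the space.* Beiser and Waldmann [2, Theorem 3.19] found the description by sub-factorial growth in (a). One direction uses [1, Proposition 3.3]. The other is indicated there by analogy with the case of exponential growth.
2. *Apply a general convergence theorem.* Such theorems go back to Omori, Maeda, Miyazaki and Yoshioka [3]. Waldmann [4] proves one for symmetric algebras of locally convex spaces, and then uses [2] to identify $\mathcal A$ with a projective limit of his algebras. Soloviev [5, §3] gives a short proof for entire functions of order at most $\rho\le2$ and minimal type. It uses Cauchy estimates, Stirling's formula and differential operators of infinite order in twice as many variables. To apply it to $\mathcal A$, one also translates the coefficient bounds into growth bounds.

These convergence theorems also cover larger spaces than $\mathcal A$. For further generalizations, see [6, 7, 8].

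**What is new here is the proof.** The two parts above are instances of the same estimate, the lemma in Section 3. That lemma also gives the entire extension and the independence of $p$. Thus no separate convergence theorem is needed, and there is no use of Cauchy–Schwarz, measure theory, Borel's lemma, Cauchy estimates, Stirling's formula or tensor products. No result of the cited papers is assumed.

Two ingredients are borrowed. Keeping single terms of the recursion, as in Step 2, comes from [1, 2]. The bound $(k+j)!\le2^{k+j}k!\,j!$ is standard in factorial estimates of this kind.

## 3. The inequality

**Lemma.** *Let $d\ge1$, $t>0$ and $0<\varepsilon<\frac12$. Suppose that arrays $c^N$, indexed by $N\in\mathbb N^d$, satisfy*
$$|c^N_K|\le M\,t^r\,r!^{2\varepsilon},\qquad\text{where } r=|K|+|N|.$$
*Then, for a finite constant $C$ depending only on $d,t,\varepsilon$,*
$$\sum_N\frac{\|c^N\|_{3\varepsilon}}{N!}\le CM.$$

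*Proof.* Put $k=|K|$ and $j=|N|$. Since $r!\le2^rk!\,j!$ and $2\varepsilon<1$,
$$\frac{|c^N_K|}{k!^{3\varepsilon}}\le M\,\frac{(2t)^k}{k!^{\varepsilon}}\,(2t)^j\,j!^{2\varepsilon}.$$
The multinomial theorem gives $\sum_{|N|=j}1/N!=d^j/j!$. So we may take
$$C=\Big(\sup_k\frac{(2t)^k}{k!^{\varepsilon}}\Big)\sum_{j\ge0}\frac{(2td)^j}{j!^{1-2\varepsilon}},$$
which is finite by the ratio test. ∎

To check the hypothesis, we need only the following remark: *every entry of $a$ of degree at most $r$ is bounded by $\|a\|_\varepsilon\,r!^\varepsilon$.*

## 4. Proof of Theorem 1

Throughout, $0<\varepsilon<\frac12$ and $r=|K|+|N|$. The letter $C$ denotes constants that do not depend on the functions or arrays being estimated.

### Step 1. The lemma applied to the recursion

Let the jet of $f$ lie in $\Lambda$. In (1), the coefficient of $1/N!$ is at most $(2\hbar)^r\,r!^{2\varepsilon}\|f\|_\varepsilon^2$.

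In (2), the binomial weights add up to $2^r$, and every entry of $h_{m,\ell}$ that occurs has degree at most $r$. So the coefficient of $1/N!$ is at most $4^r\,r!^{2\varepsilon}\|h_{m,\ell}\|_\varepsilon^2$. Exchanging $I$ and $J$ in $h_{m,\ell}$ does not affect this bound. The lemma gives
$$\|h_{0,0}\|_{3\varepsilon}\le C\|f\|_\varepsilon^2,\qquad \|h_{m+1,\ell'}\|_{3\varepsilon}\le C\|h_{m,\ell}\|_\varepsilon^2\quad(\ell'=2\ell,\,2\ell+1).$$

Apply these in succession with $\varepsilon=3^{-m-1},3^{-m},\dots,3^{-1}$. This bounds $\|h_{m,\ell}\|_1$ by $C(\|f\|_{3^{-m-1}})^{2^{m+1}}$. Hence, for each $m,\ell,K$,
$$q_{m,\ell,K}(f)\le C\,\|f\|_{3^{-m-1}}.\tag{3}$$

### Step 2. The reverse bound

Let $f$ be any smooth function and $K=(R,S)$. All terms in (1) and (2) are nonnegative. Keeping only $N=0$ in (1), and only $N=0$, $I=R$, $J=S$ in (2), gives
$$h_{m,0}(R,S)\ge\big((2\hbar)^{|K|/2}|f_K|\big)^{2^{m+1}}.$$
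Next keep the term $N=J=R$, $I=0$ in $h_{m+2,1}(0,0)$, and the term $N=J=S$, $I=R$ in $h_{m+1,0}(R,0)$:
$$h_{m+2,1}(0,0)\ge\frac{h_{m+1,0}(R,0)^2}{R!}\ge\frac{h_{m,0}(R,S)^4}{R!\,S!^2}.$$
Since $R!\,S!^2\le(|K|!)^2$, taking roots of order $\nu=2^{m+3}$ yields
$$|f_K|\le(2\hbar)^{-|K|/2}\,(|K|!)^{2/\nu}\,q_{m+2,1,0}(f).$$
Given $\varepsilon$, choose $m$ with $2/\nu<\varepsilon$. Any positive power of the factorial dominates any exponential, so
$$\|f\|_\varepsilon\le C\,q_{m+2,1,0}(f).\tag{4}$$

By (3) and (4), all $q_{m,\ell,K}(f)$ are finite exactly when the jet of $f$ lies in $\Lambda$, and the jet map is a topological embedding $\mathcal A_{p,\hbar}\to\Lambda$. The recursion is not needed again.

### Step 3. The lemma applied to the Taylor series

For $a\in\Lambda$ and $N\in\mathbb N^{2n}$, define the shifted array by $(\sigma^Na)_K=a_{K+N}$. For $t\ge1$ we have $t^{|N|}|a_{K+N}|\le t^r\,r!^{2\varepsilon}\|a\|_{2\varepsilon}$. The lemma gives
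$$\sum_{N\in\mathbb N^{2n}}\frac{t^{|N|}}{N!}\,\|\sigma^Na\|_{3\varepsilon}\le C\|a\|_{2\varepsilon}.\tag{5}$$

Since $|a_N|\le\|\sigma^Na\|_{3\varepsilon}$, the power series
$$F(z,w)=\sum_{R,S}\frac{a_{R,S}}{R!\,S!}\,(z-p)^R(w-\bar p)^S$$
converges absolutely on the polydisc of radius $t$ about $(p,\bar p)$, and is bounded there by $C\|a\|_{2\varepsilon}$. As $t$ is arbitrary, $F$ is entire. The function $f(z)=F(z,\bar z)$ has jet $a$. So the jet map is onto, which proves (a).

By the identity theorem, $f$ is the only real-analytic function with jet $a$. The extension $F$ is unique because $a$ determines its Taylor coefficients. The bound on polydiscs shows that convergence in $\Lambda$ implies locally uniform convergence.

By Taylor's formula, the jet of $f$ at another point $p'$ is $\sum_Nv^N\sigma^Na/N!$, where $v=(p'-p,\overline{p'-p})$. By (5), its $3\varepsilon$-norm is at most $C\|a\|_{2\varepsilon}$. Exchanging $p$ and $p'$ shows that the space of functions and its topology do not depend on $p$. They do not depend on $\hbar$ because $\Lambda$ does not. This proves (b).

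Exponentially bounded arrays clearly lie in $\Lambda$. For $f\in\mathcal A$, the jet of the $K$-th Taylor term has the entry $f_K$ at $K$ and zeros elsewhere. Its $2\varepsilon$-norm is therefore at most $\|f\|_\varepsilon(|K|!)^{-\varepsilon}$. This is summable over $K$, since at most $(2n)^k$ indices have degree $k$. So the Taylor series converges absolutely in $\mathcal A$, and its sum has the same jet as $f$. This proves (c).

### Step 4. The lemma applied to the Wick series

Let $f,g\in\mathcal A$ and $N\in\mathbb N^n$. By the Leibniz rule,
$$\big|(\partial_z^Nf\;\partial_{\bar z}^Ng)_K\big|\le\sum_{L\le K}\binom KL\,|f_{L+(N,0)}|\,|g_{K-L+(0,N)}|\le2^{|K|}\,r!^{2\varepsilon}\,\|f\|_\varepsilon\|g\|_\varepsilon.$$
For $t\ge2$ we have $t^{|N|}2^{|K|}\le t^r$, so the lemma gives
$$\sum_{N\in\mathbb N^n}\frac{t^{|N|}}{N!}\,\big\|\partial_z^Nf\;\partial_{\bar z}^Ng\big\|_{3\varepsilon}\le C\,\|f\|_\varepsilon\|g\|_\varepsilon.\tag{6}$$

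Thus every term of the Wick series lies in $\mathcal A$. The series converges absolutely and uniformly for $|\alpha|\le t/2$, and there
$$\|f\star_\alpha g\|_{3\varepsilon}\le C\|f\|_\varepsilon\|g\|_\varepsilon.$$
Since $t$ is arbitrary, the product is jointly continuous for every $\alpha$ and entire in $\alpha$.

The terms of (6) with $N=0$ and $|N|=1$ give continuity of the pointwise product and of the Poisson bracket. Partial derivatives act on jets as shifts, so they are continuous by (5).

For polynomials $f,g,\varphi$, the Leibniz rule shows that $(f\star_\alpha g)\star_\alpha\varphi$ and $f\star_\alpha(g\star_\alpha\varphi)$ both equal the finite sum
$$\sum_{A,B,D\in\mathbb N^n}\frac{(2\alpha)^{|A+B+D|}}{A!\,B!\,D!}\;\partial_z^{A+B}f\;\,\partial_{\bar z}^A\partial_z^Dg\;\,\partial_{\bar z}^{B+D}\varphi.$$
Polynomials are dense by (c), so associativity follows by continuity.

Finally, $(\bar f)_{R,S}=\overline{f_{S,R}}$, so conjugation preserves every norm $\|\cdot\|_\varepsilon$. The identity $\overline{f\star_\alpha g}=\bar g\star_{\bar\alpha}\bar f$ holds term by term. This proves (d) and completes the proof of Theorem 1. ∎

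## 5. Exponentials, the representation and coherent states

The other results announced in the abstract of [1] need no further estimates. The identities used below are classical and also appear in [1].

Take $p=0$, write $\star=\star_\hbar$, and let $\xi\cdot\eta=\sum_j\xi_j\eta_j$. For $\xi,\eta,w\in\mathbb C^n$, put
$$W_{\xi,\eta}=e^{\hbar\,\xi\cdot\eta+\xi\cdot z+\eta\cdot\bar z},\qquad u_w=W_{\bar w/(2\hbar),\,-w/(2\hbar)}.$$
These functions lie in $\mathcal A$ by Theorem 1(c).

The Bargmann–Fock space $\mathcal H$ is the Hilbert space of antiholomorphic functions of finite norm for
$$\langle\phi,\psi\rangle=\sum_N\frac{(2\hbar)^{|N|}}{N!}\,\overline{\phi_{0,N}}\,\psi_{0,N}.$$
Let $\mathcal D$ be the closed subspace of antiholomorphic functions in $\mathcal A$. For $f\in\mathcal A$ with entire extension $F$, put $(\Psi f)(z)=F(0,\bar z)$.

**Theorem 2.**

**(a)** *The map $(\xi,\eta)\mapsto W_{\xi,\eta}\in\mathcal A$ is entire. For $P=\xi\cdot z+\eta\cdot\bar z$, the star exponential $\sum_kP^{\star k}/k!$ converges absolutely to $W_{\xi,\eta}$.*

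**(b)** *The elements $u_w$ are unitary, satisfy the Heisenberg group relations, and implement translations:*
$$u_w\star u_v=e^{-\frac{i}{2\hbar}\operatorname{Im}(\bar w\cdot v)}\,u_{w+v},\qquad u_w\star f\star u_{-w}=f(\,\cdot+w).$$

**(c)** *The space $\mathcal D$ is continuously and densely included in $\mathcal H$. Evaluation at $0$ is a positive functional, and its GNS representation is the jointly continuous $*$-representation on $\mathcal D$ given by*
$$\pi(f)\psi=\Psi(f\star\psi)=\sum_N\frac{(2\hbar)^{|N|}}{N!}\,\Psi(\partial_z^Nf)\,\partial_{\bar z}^N\psi.$$

**(d)** *The operators $\pi(u_w)$ extend to a strongly continuous projective unitary representation of $\mathbb C^n$ on $\mathcal H$, for which all vectors in $\mathcal D$ are analytic. The coherent states $\psi_w=\pi(u_{-w})1$ satisfy*
$$\langle\psi_w,\pi(f)\psi_w\rangle=f(w).$$
*In particular, $\pi$ is faithful and every point evaluation is positive.*

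*Proof.* (a) The Taylor series of $e^{\xi\cdot z+\eta\cdot\bar z}$ is also a power series in $(\xi,\eta)$ with coefficients in $\mathcal A$. It converges absolutely for all $(\xi,\eta)$ by Theorem 1(c). Hence $W$ is entire.

Taylor's formula for $F$ gives
$$W_{\xi,\eta}\star f=W_{\xi,\eta}\,F(z,\bar z+2\hbar\xi),\qquad f\star W_{\xi,\eta}=W_{\xi,\eta}\,F(z+2\hbar\eta,\bar z).\tag{7}$$
In particular,
$$W_{\xi,\eta}\star W_{\xi',\eta'}=e^{\hbar(\xi\cdot\eta'-\xi'\cdot\eta)}\,W_{\xi+\xi',\eta+\eta'}.\tag{8}$$
So $\gamma(s)=W_{s\xi,s\eta}$ is an entire one-parameter group with $\gamma(0)=1$ and $\gamma'(0)=P$. Therefore $\gamma'=P\star\gamma$ and $\gamma^{(k)}(0)=P^{\star k}$. Evaluating the Taylor series of $\gamma$ at $s=1$ proves (a).

(b) We have $\overline{u_w}=u_{-w}$, so (8) gives unitarity and the first formula. By (7), both $u_w\star f$ and $f(\cdot+w)\star u_w$ equal $u_wF(z,\bar z+\bar w)$. This gives the second formula.

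(c) The map $\Psi$ sets the jet entries with $R\ne0$ to zero, so it is a continuous projection onto $\mathcal D$. The definition of $\star$ gives
$$(\bar f\star g)(0)=\langle\Psi f,\Psi g\rangle.\tag{9}$$
Thus evaluation at $0$ is positive, its Gel'fand ideal is $\ker\Psi$, and its GNS space is $\mathcal D$. The inclusion $\mathcal D\subset\mathcal H$ is continuous by (9) and Theorem 1. It is dense because $\mathcal D$ contains all polynomials in $\bar z$.

The projection $\Psi$ respects pointwise products and commutes with $\partial_{\bar z}$. Applying it termwise to the Wick series gives the stated formula, together with $\Psi(f\star g)=\pi(f)\Psi g$. Associativity and (9) now show that $\pi$ is the GNS $*$-representation. It is jointly continuous because $\star$ and $\Psi$ are continuous.

(d) By (b) and (c), the operators $\pi(u_w)$ are isometric bijections of $\mathcal D$. They extend to a projective unitary representation on $\mathcal H$. For $\psi\in\mathcal D$, the map $w\mapsto\pi(u_w)\psi$ is real-analytic by (a) and (c). Strong continuity on $\mathcal H$ follows by density. Finally, (9) and (b) give
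$$\langle\psi_w,\pi(f)\psi_w\rangle=(u_w\star f\star u_{-w})(0)=f(w).\qquad\blacksquare$$

**Remark.** Two more results of [1] follow directly. For $s>0$, the substitution $f\mapsto f(\sqrt s\,\cdot)$ multiplies $f_K$ by $s^{|K|/2}$, so it is a homeomorphism of $\mathcal A$. By the chain rule it carries $\star_{s\hbar}$ to $\star_\hbar$, so the algebras for all $\hbar>0$ are isomorphic. Also, for every $\alpha$, the $k$-th $\star_\alpha$-power of $z_1$ is $z_1^k$. Since $\|z_1^k\|_{1/2}=\sqrt{k!}$ grows faster than any exponential, none of these algebras is locally multiplicatively convex.
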